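\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,enumerate,hyperref}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Busemann functions and self-gravitating motions]{Busemann functions and self-gravitating motions on the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rays in the Wasserstein space $P_2(\R^3)$ for the Jacobi-Maupertuis metrics of Newtonian gravitation.
Every initial distribution of mass is joined to every asymptotic distribution of velocities by a ray, which is a global solution of the attractive Euler-Poisson system.
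Each point is the origin of exactly one co-ray to a given ray.
If the asymptotic distribution has finite energy or is a Dirac mass, it determines the ray from each point and the Busemann function.
As an application we prove a mean-field limit, global in time and without cut-off, for action-minimizing hyperbolic motions of the $N$-body problem.
\end{abstract}

\maketitle

\section{Introduction}

Rays in the Wasserstein space over an Hadamard space were described by Bertrand and Kloeckner \cite{BK}.
For a general locally compact ambient space, Zhu, Li and Cui \cite{ZLC} constructed co-rays from every initial measure.
In the non-branching case they identified co-rays with the gradient lines of Busemann functions, and proved uniqueness from the interior points of a co-ray.
The associated eikonal equation was studied by Jiang and Cui \cite{JC}, and formulas for Busemann functions on $P_2(\R^d)$ were found by Bonet, Cazelles, Drumetz and Courty \cite{BCDC}.
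In these works the mass moves freely along geodesics of the ambient space.

For interacting particles, Busemann functions are a way of constructing global motions.
Maderna and Venturelli \cite{MV20} used them to show that the Newtonian $N$-body problem has a hyperbolic motion with any initial configuration and any pairwise distinct asymptotic velocities.
They later proved that the velocities determine the Busemann function \cite{MV24}.
Other proofs of existence, and the case of coinciding velocities, are in \cite{LYZ,PT}; for zero energy see \cite{DM,Maderna,MV09}.
For a self-gravitating continuum, action minimization on a finite time interval was developed in \cite{BFH,Loeper}, and in dimension one in \cite{GNT}.
The weak KAM theory of Gangbo and Tudorascu \cite{GT} treats infinite time intervals for smooth periodic interactions.

This paper develops the theory of rays and Busemann functions for a continuum with the Newtonian interaction.
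For $\mu\in P_2:=P_2(\R^3)$ let
$$V_\mu(x)=\int\frac{d\mu(y)}{|x-y|},\qquad U(\mu)=\frac12\int V_\mu\,d\mu\in(0,+\infty].$$
The action of a curve in $(P_2,W_2)$ with metric derivative $|\dot\mu_t|$ is
$$\A_S^T(\mu)=\int_S^T\Big(\frac12|\dot\mu_t|^2+U(\mu_t)\Big)dt .$$
Let $A(\mu,\nu;T)$ be the least action needed to go from $\mu$ to $\nu$ in time $T$.
The Jacobi-Maupertuis distance at energy $h\ge0$ is
$$d_h(\mu,\nu)=\inf_{T>0}\,[A(\mu,\nu;T)+hT].$$
Formally, it is obtained from $W_2$ by the conformal factor $\sqrt{2(h+U)}$.
A curve attaining this infimum is a \emph{$d_h$-geodesic}.
A \emph{ray} is a curve $(\mu_t)_{t\ge0}$ with $\A_0^T(\mu)=A(\mu_0,\mu_T;T)$ for all $T>0$.

Three difficulties arise.
The space $P_2$ is not locally compact, the potential $U$ is infinite on a dense set, and the action of a ray diverges even after the action of the free motion is subtracted.
We deal with the first two by an estimate on individual trajectories which is independent of the data and of the number of bodies.
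For the third, we show that two rays with the same asymptotics can exchange their ends at negligible cost.
Strict convexity of $U$ then gives uniqueness.

We write $\sigma^{[t]}$ for the image of a measure $\sigma$ under $x\mapsto tx$.
The main results are the following.

\begin{theorem}\label{main1}
\begin{enumerate}[(i)]
\item Every ray has an \emph{asymptotic law} $\sigma\in P_2$, with
$$W_2(\mu_t,\sigma^{[t]})\le W_2(\mu_0,\delta_0)+20\,t^{2/3}.$$
The ray is a $d_h$-geodesic on each $[0,T]$, where $h=\frac12\int|v|^2d\sigma(v)$.
For a.e.\ $t$ the measure $\mu_t$ has a density in $L^2$, and there is a velocity field $u_t$ such that
\begin{equation}\label{EP}
\partial_t\mu+\diver(\mu u)=0,\qquad \partial_t(\mu u)+\diver(\mu u\otimes u)=\mu\nabla V_\mu
\end{equation}
in the sense of distributions on $(0,\infty)\times\R^3$.
\item For any $\mu_0,\sigma\in P_2$ there is a ray from $\mu_0$ with asymptotic law $\sigma$.
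\item No curve $(\mu_t)_{t\in\R}$ minimizes the action on all compact intervals.
\end{enumerate}
\end{theorem}

Given a ray, with $h$ as above, its Busemann function is
$$b_\mu(\nu)=\lim_{t\to\infty}[d_h(\nu,\mu_t)-d_h(\mu_0,\mu_t)].$$
Following \cite{ZLC}, a \emph{co-ray} from $\nu_0$ is a pointwise limit of $d_h$-geodesics from $\nu_0^n$ to $\mu_{t_n}$, where $\nu_0^n\to\nu_0$ and $t_n\to\infty$.

\begin{theorem}\label{main2}
Let $(\mu_t)_{t\ge0}$ be any ray.
Each $\nu_0\in P_2$ is the origin of exactly one co-ray to it.
This co-ray has the same asymptotic law as $(\mu_t)_{t\ge0}$, and it is the only curve from $\nu_0$ satisfying
$$b_\mu(\nu_0)-b_\mu(\nu_T)=\A_0^T(\nu)+hT\quad\text{for all }T\ge0.$$
\end{theorem}

Let $\beta$ be the uniform probability measure on the centred ball of radius $(9/2)^{1/3}$.
The curve $\beta^{[t^{2/3}]}$ is the Einstein-de Sitter solution of \eqref{EP}.
We understand the eikonal equation $\frac12|\nabla g|^2=U$ on $P_2$ in the distance-like sense (compare \cite{JC}):
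\begin{equation}\label{eik}
g(\nu)=\inf\{g(\lambda)+d_0(\nu,\lambda)\mid d_0(\nu,\lambda)\ge \ell\}\quad\text{for all }\nu\in P_2,\ \ell\ge0.
\end{equation}

\begin{theorem}\label{main3}
\begin{enumerate}[(i)]
\item Assume that $U(\sigma)<\infty$ or that $\sigma$ is a Dirac mass.
Then each point is the origin of exactly one ray with asymptotic law $\sigma$, and the Busemann functions of these rays differ by constants.
\item Every ray with asymptotic law $\delta_0$ satisfies $W_2(\mu_t,\beta^{[t^{2/3}]})=o(\sqrt t)$.
\item Up to an additive constant, \eqref{eik} has exactly one solution $g:P_2\to\R$.
\end{enumerate}
\end{theorem}

The condition $U(\sigma)<\infty$ is the continuum version of distinct asymptotic velocities, and it holds whenever $\sigma$ has a bounded density.
The last theorem applies in particular to the motions constructed in \cite{MV20}.

\begin{theorem}\label{main4}
For each $N$ let $(x_i^N(t))_{i\le N}$, $t\ge0$, be a motion of $N$ bodies of mass $1/N$ which minimizes the Newtonian action with fixed ends on every $[0,T]$.
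Put $a_i^N=\lim_{t\to\infty}x_i^N(t)/t$.
Assume that $\frac1N\sum_i\delta_{(x_i^N(0),a_i^N)}\to\gamma$ in $P_2(\R^6)$, and that the second marginal $\sigma$ of $\gamma$ has $U(\sigma)<\infty$.
Then there is a curve $(\mu_t)_{t\ge0}$, depending only on $\gamma$, such that
$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \frac1{1+t}\,W_2\Big(\frac1N\sum_i\delta_{x_i^N(t)},\ \mu_t\Big)=0.$$
The phase-space measures $\frac1N\sum_i\delta_{(x_i^N(t),\dot x_i^N(t))}$ are precompact in $L^2_{\rm loc}([0,\infty);P_2(\R^6))$.
Every limit has spatial marginal $\mu_t$ and is a weak solution, for $t>0$, of the Vlasov-Poisson system
\begin{equation}\label{VP}
\partial_tf+w\cdot\nabla_xf+\nabla V_{\mu_t}\cdot\nabla_wf=0 .
\end{equation}
\end{theorem}

It follows that small classical solutions of \eqref{VP} are limits, for all times, of true Newtonian motions (Corollary \ref{classical}).
The mean-field limits for the Cauchy problem in \cite{LP} and \cite{Serfaty} require, respectively, a cut-off in the force and repulsive monokinetic data.
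Theorem \ref{main4} needs neither, but it concerns minimizing motions with data at $t=0$ and $t=\infty$, and it does not settle the Cauchy problem.
We also leave open whether Theorem \ref{main3} (i) holds for the remaining laws $\sigma$.

Several ideas are borrowed.
Averaging comparison paths over a sphere is due to Marchal \cite{Marchal}, and Lemma \ref{paths} (i) is a form of Maderna's estimate \cite{Maderna} which is uniform in $N$.
The remainder $t^{2/3}$ is that of Marchal and Saari \cite{MS}.
Minimizing over random paths with a prescribed endpoint coupling, and deducing regularity from perturbed paths, go back to Brenier \cite{Brenier89,Brenier99}.
On finite intervals, uniqueness by convexity of $U$ appears in \cite{BFH,Loeper}.
Renormalized actions are used for $N$ bodies in \cite{PT}.

Section 2 collects preliminaries and two comparison paths.
Section 3 describes the trajectories of a minimizer, and Section 4 proves the existence of rays.
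Section 5 treats Busemann functions and completes Theorems \ref{main1} and \ref{main2}.
Theorem \ref{main3} is proved in Section 6 and Theorem \ref{main4} in Section 7.

\section{Preliminaries}

\subsection{Energy and random paths}

With $\hat\mu(k)=\int e^{-ik\cdot x}d\mu(x)$ one has
\begin{equation}\label{fourier}
U(\mu)=\frac1{4\pi^2}\int\frac{|\hat\mu(k)|^2}{|k|^2}\,dk,
\end{equation}
and $U$ extends to a positive definite quadratic form on differences of measures of finite energy \cite{Landkof}.
For a random vector $Z$ we write $\|Z\|=(\E|Z|^2)^{1/2}$ and $U(Z)=U(\law Z)$.
The inequalities of Jensen and Young give
\begin{equation}\label{elementary}
U(Z)\ge\frac1{4\|Z\|},\qquad \iint_{|x-y|\le\delta}\frac{d\mu(x)\,d\mu(y)}{|x-y|^2}\le4\pi\delta\,\|\mu\|_{L^2}^2 .
\end{equation}

A \emph{random path} is a random locally absolutely continuous curve $X$ in $\R^3$ with $\|X_t\|<\infty$ for all $t$.
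Its action is
$$\A_S^T(X)=\int_S^T\Big(\frac12\|\dot X_t\|^2+U(X_t)\Big)dt,$$
which is at least the action of the curve $\law X_t$.
We enlarge probability spaces freely, and use the gluing lemma to realize random objects with a common marginal on the same space.
If $X,Y$ have finite action and $Z$ equals $X$ or $Y$ according to an independent fair coin, then
\begin{equation}\label{mix}
\A_S^T(Z)=\frac12\A_S^T(X)+\frac12\A_S^T(Y)-\frac14\int_S^TU(\law X_t-\law Y_t)\,dt .
\end{equation}

\begin{proposition}[{\cite[Theorems 8.2.1 and 8.3.1]{AGS}}]\label{lift}
Let $(\mu_t)_{0\le t\le T}$ be an absolutely continuous curve in $P_2$ with $|\dot\mu_t|\in L^2$.
There are a Borel vector field $u_t$ and a random path $X$ such that $\law X_t=\mu_t$ for all $t$, and $\dot X_t=u_t(X_t)$, $\|\dot X_t\|=|\dot\mu_t|$ for a.e.\ $t$.
\end{proposition}

We call $X$ a \emph{lifting}.
Curves on a half-line are lifted by concatenation.
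In particular $A(\mu,\nu;T)$ is also the infimum of the action over random paths with $\law X_0=\mu$ and $\law X_T=\nu$.

\begin{definition}
For $\gamma\in P_2(\R^6)$ let $A(\gamma;T)$ be the infimum of $\A_0^T(X)$ over random paths with $\law(X_0,X_T)=\gamma$.
A random path is \emph{minimal} on $[0,T]$ if it attains this infimum for its own endpoint coupling.
It is minimal on $[0,\infty)$ if it is minimal on every $[0,T]$.
\end{definition}

Minimality passes to subintervals by gluing, and liftings of rays are minimal.
We regard an \emph{$N$-body path} $(x_i(t))_{i\le N}$ as a random path by choosing $i$ uniformly, but we compute its action with
$$U_N=\frac1{N^2}\sum_{i<j}\frac1{|x_i-x_j|}$$
in place of $U$.
This is the Newtonian action for masses $1/N$.
For an empirical measure $\gamma$ of $N$ points, $A_N(\gamma;T)$ is the infimum over $N$-body paths, and minimal $N$-body paths are defined accordingly.

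\subsection{Comparison paths}

Let $r(\theta)=\min\{\theta,1-\theta\}^{2/3}$ on $[0,1]$.
Let $\xi$ be uniform on the unit sphere and independent of all other variables.
A computation and Newton's theorem give
\begin{equation}\label{newton}
\int_0^1\dot r^2\le3,\qquad\int_0^1\frac1r\le5,\qquad \E\frac1{|a+c\xi|}=\frac1{\max\{|a|,c\}}\quad(a\in\R^3,\ c\ge0).
\end{equation}

\begin{lemma}\label{paths}
Let $P,Q$ be square integrable random vectors.
\begin{enumerate}[(i)]
\item The path $Z_t=P+\frac tT(Q-P)+T^{2/3}r(t/T)\,\xi$ satisfies
$$\A_0^T(Z)\le\frac{\|Q-P\|^2}{2T}+4T^{1/3}.$$
Any two configurations of $N$ bodies are joined by an $N$-body path with the same bound.
\item There is a random path $(Z_\theta)_{0\le\theta\le1}$ from $P$ to $Q$ with
$$\int_0^1\|\dot Z_\theta\|^2d\theta\le4\|P-Q\|^2,\qquad\int_0^1U(Z_\theta)\,d\theta\le20\,U(Q).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\int\dot r=0$, we have $\int_0^T|\dot Z|^2\le|Q-P|^2/T+3T^{1/3}$ for each sample.
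By \eqref{newton}, for every $y\in\R^3$,
\begin{equation}\label{noise}
\E\big[\,|Z_t-y|^{-1}\mid P,Q\,\big]\le\frac1{T^{2/3}r(t/T)},
\end{equation}
and the integral of the right side over $[0,T]$ is at most $5T^{1/3}$.
This proves the bound.
For $N$ bodies, use an independent $\xi_i$ for each body.
The expected action satisfies the bound, hence so does some realization.

(ii) Put $D=P-Q$ and $Z_\theta=Q+(1-\theta)D+r(\theta)|D|\xi$.
The first inequality follows as in (i).
Let primes denote an independent copy, and let $m=\max\{|D|,|D'|\}$.
If $m=|D|$, write $Z_\theta-Z'_\theta=a+r m\xi$, where $|a-(Q-Q')|\le3m$.
Then
$$|Q-Q'|\le|a|+3m\le\frac4r\max\{|a|,rm\}.$$
By \eqref{newton}, the average of $|Z_\theta-Z_\theta'|^{-1}$ over $\xi$ is at most $4/(r|Q-Q'|)$.
If $m>|D|$, average over $\xi'$ instead.
Thus $U(Z_\theta)\le4U(Q)/r(\theta)$.
\end{proof}

\begin{lemma}\label{continuity}
\begin{enumerate}[(i)]
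\item Both terms of the action are lower semicontinuous under a.s.\ uniform convergence $X^n\to X$ on $[0,T]$.
This remains true if $X^n$ is an $N_n$-body path, $N_n\to\infty$, and $U$ is used for the limit.
\item The infima $A(\gamma;T)$ and $A(\mu,\nu;T)$ are attained, and are continuous in all their arguments.
\item If empirical measures $\gamma_N$ converge to $\gamma$ in $P_2(\R^6)$, then $\limsup A_N(\gamma_N;T)\le A(\gamma;T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For the kinetic term use Fatou's lemma.
For the potential term, replace the kernel by $\min\{|x-y|^{-1},M\}$, pass to the limit, and let $M\to\infty$.
For $N$ bodies the omitted diagonal contributes $M/(2N)$ to the truncated energy.

(ii) A minimizing sequence is tight in $C([0,T];\R^3)$, since its initial law is fixed and its kinetic action is bounded.
Skorokhod's theorem and (i) give a minimizer.
Multiplying the duration of a path by $c$ multiplies its action by at most $\max\{c,1/c\}$.
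Attaching paths of duration $\tau$ from Lemma \ref{paths} (i) at both ends, we obtain
\begin{equation}\label{attach}
A(\gamma';T')\le\max\{c,1/c\}\Big[A(\gamma;T)+\frac{W_2^2(\gamma,\gamma')}{2\tau}+8\tau^{1/3}\Big],\qquad c=\frac{T'}{T+2\tau}.
\end{equation}
As $\tau$ is arbitrary and the two sets of data can be interchanged, $A(\gamma;T)$ is continuous.
The same argument applies to $A(\mu,\nu;T)$.

(iii) Take $N$ independent samples of a minimizer for $A(\gamma;T)$.
Their expected $N$-body action is at most $A(\gamma;T)$, and their empirical endpoint coupling tends to $\gamma$ in probability for $W_2$.
By Markov's inequality there are realizations $\gamma_N'\to\gamma$ with $\limsup A_N(\gamma_N';T)\le A(\gamma;T)$.
Some permutation is an optimal coupling of $\gamma_N$ and $\gamma_N'$, so \eqref{attach} holds for $A_N$ as well, and the claim follows.
\end{proof}

\section{Structure of rays}

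The first estimate holds for almost every trajectory, with universal constants.

\begin{lemma}\label{pathwise}
Let $X$ be a minimal random path or a minimal $N$-body path on $[0,T_0]$, where $T_0\le\infty$.
Let $v=(X_{T_0}-X_0)/T_0$ if $T_0<\infty$.
If $T_0=\infty$, then $v=\lim_{t\to\infty}X_t/t$ exists a.s.
In both cases $R_t=X_t-X_0-tv$ satisfies a.s., for all finite $t\le T_0$,
\begin{equation}\label{R}
|R_t|\le20\,t^{2/3},\qquad\int_0^t|\dot R|^2\le413\,t^{1/3}.
\end{equation}
The potential term of $\A_0^t(X)$ is at most $4t^{1/3}$.
\end{lemma}

\begin{proof}
Put $m(t)=(X_t-X_0)/t$.
Fix a finite $T\le T_0$ and an event $E$.
On $E$, replace $X|_{[0,T]}$ by the path of Lemma \ref{paths} (i) with the same ends.
The mass which is not moved has energy at most $U(X_t)$.
By \eqref{noise}, the interactions involving the moved mass add at most $5\,\mathbb P(E)T^{1/3}$ to the action.
Hence minimality gives
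$$\E\Big[1_E\int_0^T\frac12|\dot X-m(T)|^2\Big]\le\Big(\frac32+5\Big)\mathbb P(E)\,T^{1/3}.$$
As $E$ is arbitrary, a.s.\ for all rational $T$, and then for all $T$ by continuity,
\begin{equation}\label{excess}
\int_0^T|\dot X-m(T)|^2\le13\,T^{1/3}.
\end{equation}
For $t\le T\le2t$ the Cauchy-Schwarz inequality now gives $|m(t)-m(T)|\le\sqrt{13}\,2^{1/6}t^{-1/3}$.
Summing over dyadic intervals, for all $T\ge t$,
$$|m(t)-m(T)|\le\frac{\sqrt{13}\,2^{1/6}}{1-2^{-1/3}}\,t^{-1/3}\le20\,t^{-1/3}.$$
This proves the existence of $v$ and the first bound in \eqref{R}.
The second follows from \eqref{excess} and the identity $\int_0^t|\dot R|^2=\int_0^t|\dot X-m(t)|^2+t|m(t)-v|^2$.
Finally, the kinetic term of $\A_0^t(X)$ is at least $\|X_t-X_0\|^2/(2t)$, so Lemma \ref{paths} (i) bounds the potential term.
\end{proof}

When $T_0=\infty$ we call $v$ the \emph{asymptotic velocity} of $X$.
For a lifting of a ray, $\sigma=\law v$ satisfies the inequality in Theorem \ref{main1} (i).

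\begin{proposition}\label{equations}
Let $X$ be a minimal random path on an interval with interior $I$, and let $\mu_t=\law X_t$.
Then
\begin{equation}\label{L2}
4\pi\int_I\zeta^2\,\|\mu_t\|_{L^2}^2\,dt\le3\int_I\dot\zeta^2\,dt\quad\text{for all }\zeta\in C_c^1(I),
\end{equation}
and a.s.\ $\ddot X_t=\nabla V_{\mu_t}(X_t)$ in $L^1_{\rm loc}(I)$.
\end{proposition}

\begin{proof}
Compare $X$ with $X_t+\varepsilon\zeta(t)\chi e_j$, where $\chi$ is an independent fair sign and $e_j$ is a coordinate vector.
This multiplies $\hat\mu_t(k)$ by $\cos(\varepsilon\zeta k_j)$.
By \eqref{fourier} and minimality,
$$\frac1{4\pi^2}\int_I\int|\hat\mu_t(k)|^2\,\frac{\sin^2(\varepsilon\zeta k_j)}{|k|^2}\,dk\,dt\le\frac{\varepsilon^2}2\int_I\dot\zeta^2\,dt.$$
Divide by $\varepsilon^2$, sum over $j$ and let $\varepsilon\to0$.
Fatou's lemma and Plancherel's theorem give \eqref{L2}.

By \eqref{elementary}, $\E|\nabla V_{\mu_t}(X_t)|\le1+4\pi\|\mu_t\|_{L^2}^2$, which is locally integrable on $I$.
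Now compare $X$ with $X_t+\varepsilon\zeta(t)1_Ee_j$ for an event $E$.
Write $\mu_t=\mu_t'+\mu_t''$, where $\mu'_t$ is the part carried by $E$.
In the potential term only $\int V_{\mu_t''}(x+\varepsilon\zeta e_j)\,d\mu_t'(x)$ changes.
As a function of the shift, this is the Newtonian potential of a bounded density, namely a convolution of two $L^2$ functions.
It is $C^1$, with gradient bounded by $1+4\pi\|\mu_t\|_{L^2}^2$.
We may therefore differentiate at $\varepsilon=0$.
Since $\int\nabla V_{\mu_t'}\,d\mu_t'=0$ by antisymmetry, we find
$$\E\Big[1_E\int_I\big(\dot\zeta\dot X_t+\zeta\,\nabla V_{\mu_t}(X_t)\big)dt\Big]=0.$$
Letting $E$ vary, and $\zeta$ range over a countable dense set, gives the equation.
\end{proof}

By the chain rule, $f_t=\law(X_t,\dot X_t)$ is a weak solution of \eqref{VP}.
For a lifting of a ray we have $\dot X_t=u_t(X_t)$, and differentiating $\E\varphi(t,X_t)$ and $\E[\varphi(t,X_t)\dot X_t]$ for test functions $\varphi$ gives \eqref{EP}.

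If a curve minimized the action on all compact subintervals of $\R$, then \eqref{L2} would hold with $I=\R$.
Taking $\zeta(t/L)$ with $\zeta(0)=1$ and letting $L\to\infty$, we would get $\|\mu_t\|_{L^2}=0$ for a.e.\ $t$.
This proves Theorem \ref{main1} (iii).

\section{Existence of rays}

Lemma \ref{pathwise} compensates for the lack of local compactness.

\begin{theorem}\label{compact}
Let $X^n$ be minimal on $[0,T_n]$, where $T_n\le\infty$ and $T_n\to\infty$.
The $X^n$ may be random paths, or $N_n$-body paths with $N_n\to\infty$.
Let $v^n$ be as in Lemma \ref{pathwise}, and assume $\law(X_0^n,v^n)\to\gamma$ in $P_2(\R^6)$.
Then there is a minimal random path $X$ on $[0,\infty)$ with $\law(X_0,v)=\gamma$ such that, along a subsequence realized on a common probability space,
$$\sup_{t\le T_n}\frac{\|X_t^n-X_t\|}{1+t}\to0,\qquad\int_0^T\|\dot X^n-\dot X\|^2\to0,\qquad\A_0^T(X^n)\to\A_0^T(X)$$
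for every $T$.
If $X^n$ are liftings of action-minimizing curves in $P_2$, then $\law X_t$ is a ray with the same action as $X$.
\end{theorem}

\begin{proof}
Extend $R^n$ by zero after $T_n$.
By \eqref{R}, all $R^n$ take values in one compact subset of $C([0,\infty);\R^3)$.
By the theorems of Prokhorov and Skorokhod we may assume that $(X_0^n,v^n,R^n)\to(X_0,v,R)$ a.s.
The first two components converge in $L^2$, since their second moments converge.
Put $X_t=X_0+tv+R_t$.
The first limit follows from \eqref{R} and dominated convergence, and $v$ is the asymptotic velocity of $X$.

In particular $\law(X_0^n,X_T^n)$ tends to $\gamma_T:=\law(X_0,X_T)$ in $P_2(\R^6)$.
By minimality of $X^n$ and Lemma \ref{continuity},
$$\A_0^T(X)\le\liminf\A_0^T(X^n)\le\limsup\A_0^T(X^n)\le A(\gamma_T;T)\le\A_0^T(X).$$
So $X$ is minimal and the actions converge.
Both terms of the action are lower semicontinuous, hence each of them converges.
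Thus $\dot X^n$ tends to $\dot X$ weakly in $L^2(\mathbb P\otimes dt)$ with convergence of norms, and therefore strongly.
For the last assertion, use the same chain of inequalities with $A(\law X_0,\law X_T;T)$ in place of $A(\gamma_T;T)$.
\end{proof}

Given $\mu_0$ and $\sigma$, let $X^n$ lift a minimizer for $A(\mu_0,\sigma^{[n]};n)$.
Then $\law v^n\to\sigma$ in $P_2$.
The laws of $(X_0^n,v^n)$ are precompact in $P_2(\R^6)$, because both marginals converge in $P_2$.
Theorem \ref{main1} (ii) now follows from Theorem \ref{compact}.

\section{Busemann functions and co-rays}

The function $d_h$ is symmetric and satisfies the triangle inequality.
Writing $W=W_2(\mu,\nu)$ and taking $T=W^{3/2}$ in Lemma \ref{paths} (i), or $T\to0$ if $W=0$, we get
\begin{equation}\label{holder}
d_h(\mu,\nu)\le5W^{1/2}+hW^{3/2}.
\end{equation}
Distinct points are joined by a $d_h$-geodesic.
Indeed, $A(\mu,\nu;T)\ge W^2/(2T)$ tends to infinity as $T\to0$.
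It also does so as $T\to\infty$: a path of action at most $M$ has $\|X_t\|\le\|X_0\|+\sqrt{2Mt}$, and then \eqref{elementary} bounds its duration.
By continuity the infimum over $T$ is attained.

\begin{proposition}\label{fixedtime}
Let $(\mu_t)_{t\ge0}$ be a ray with asymptotic law $\sigma$, and let $h=\frac12\int|v|^2d\sigma$.
Then $d_h(\mu_0,\mu_S)=\A_0^S(\mu)+hS$ for all $S$, and this tends to infinity with $S$.
Moreover,
\begin{equation}\label{bfixed}
b_\mu(\nu)=\lim_{T\to\infty}\big[A(\nu,\mu_T;T)-\A_0^T(\mu)\big].
\end{equation}
In particular $b_\mu\big(\frac{\nu+\lambda}2\big)\le\frac12b_\mu(\nu)+\frac12b_\mu(\lambda)$.
\end{proposition}

\begin{proof}
By the triangle inequality, the expression defining $b_\mu$ is bounded in $t$.
It is non-increasing once the ray is known to be a $d_h$-geodesic, and then $b_\mu$ exists and is $1$-Lipschitz for $d_h$.

Fix $S,S'>0$.
By Lemma \ref{pathwise}, the kinetic and potential terms of $\A_S^T(\mu)$ are $hT+o(T)$ and $o(T)$ as $T\to\infty$.
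Reparametrizing $\mu|_{[S,T]}$ affinely on $[S',T]$ therefore changes its action by $h(S'-S)+o(1)$.
Preceding it by a minimizer from $\nu$ to $\mu_S$ of duration $S'$, and taking the infimum over $S'$, we obtain
$$\limsup_{T\to\infty}\big[A(\nu,\mu_T;T)-\A_0^T(\mu)\big]\le d_h(\nu,\mu_S)-\A_0^S(\mu)-hS.$$
For $\nu=\mu_0$ the left side is zero, which gives the first identity.
Divergence is clear for $h>0$, and for $h=0$ it follows from \eqref{elementary} and \eqref{R}.
Letting $S\to\infty$ shows that the upper limit in \eqref{bfixed} is at most $b_\mu(\nu)$.
The lower limit is at least $b_\mu(\nu)$, since $d_h(\nu,\mu_T)\le A(\nu,\mu_T;T)+hT$.
Finally, $A(\cdot,\mu_T;T)$ is midpoint convex by \eqref{mix}.
\end{proof}

This completes the proof of Theorem \ref{main1}.
Let $g$ be $1$-Lipschitz for $d_h$.
A curve $(\nu_t)_{t\ge0}$ is \emph{calibrated} by $g$ if $g(\nu_0)-g(\nu_T)=\A_0^T(\nu)+hT$ for all $T$.

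\begin{lemma}\label{coray}
Let $\sigma\in P_2$ and $h=\frac12\int|v|^2d\sigma$.
Let $\lambda_n\in P_2$ satisfy $\lambda_n^{[1/t_n]}\to\sigma$ for some $t_n\to\infty$ if $h>0$, and $W_2(\lambda_n,\delta_0)\to\infty$ if $h=0$.
Assume that $d_h(\cdot,\lambda_n)-c_n\to g$ pointwise for some constants $c_n$.
If $\nu_0^n\to\nu_0$, then any sequence of $d_h$-geodesics from $\nu_0^n$ to $\lambda_n$ has a subsequence converging to a ray which has asymptotic law $\sigma$ and is calibrated by $g$.
\end{lemma}

\begin{proof}
Let $(\nu^n_t)_{0\le t\le T_n}$ be the geodesics, $X^n$ their liftings, and $L_n=W_2(\nu_0^n,\lambda_n)$.
If $h>0$, then $L_n/t_n\to\sqrt{2h}$ and
$$\frac{L_n^2}{2T_n}+hT_n\le d_h(\nu_0^n,\lambda_n)\le\frac{L_n^2}{2t_n}+ht_n+4t_n^{1/3}=2ht_n+o(t_n),$$
which forces $T_n/t_n\to1$.
If $h=0$, then $L_n\to\infty$, and \eqref{holder} gives $T_n\ge L_n^{3/2}/10$.
In both cases $T_n\to\infty$, and the law of $v^n=(X^n_{T_n}-X^n_0)/T_n$ tends to $\sigma$ in $P_2$.
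Theorem \ref{compact} yields a limit ray with asymptotic law $\sigma$.
For fixed $T$ and large $n$,
$$d_h(\nu_0^n,\lambda_n)-d_h(\nu_T^n,\lambda_n)=\A_0^T(\nu^n)+hT.$$
We pass to the limit using \eqref{holder} and the convergence of the actions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{coray} applies to $\lambda_n=\mu_{t_n}$ and $g=b_\mu$.
For $h=0$ its hypothesis follows from Proposition \ref{fixedtime} and \eqref{holder}.
Hence co-rays from $\nu_0$ exist, and each of them has asymptotic law $\sigma$ and is calibrated by $b_\mu$.

Let $\nu$ and $\tilde\nu$ be two calibrated curves from $\nu_0$, and put $\lambda_t=(\nu_t+\tilde\nu_t)/2$.
By convexity of $b_\mu$ and \eqref{mix},
$$b_\mu(\nu_0)\le b_\mu(\lambda_T)+\A_0^T(\lambda)+hT\le b_\mu(\nu_0)-\frac14\int_0^TU(\nu_t-\tilde\nu_t)\,dt.$$
So $\nu_t=\tilde\nu_t$ for a.e.\ $t$, and for all $t$ by continuity.
\end{proof}

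\section{Uniqueness for a given asymptotic law}

\subsection{Exchanging the ends of two paths}

Let $X,\tilde X$ be minimal random paths on $[0,\infty)$, defined on the same probability space.
For $S<T$ put
$$\mathcal E(S,T)=A(\law(X_S,\tilde X_T);T-S)+A(\law(\tilde X_S,X_T);T-S)-\A_S^T(X)-\A_S^T(\tilde X).$$
We call the paths \emph{linked} if $\limsup\mathcal E(S_n,T_n)\le0$ for some $T_n>S_n\to\infty$.
Adding to the action terms which each depend on only one end of the path does not change $\mathcal E$.

\begin{lemma}\label{linked}
Let $X,\tilde X$ be linked, with laws $\mu_t,\tilde\mu_t$.
\begin{enumerate}[(i)]
\item If $X_0=\tilde X_0$ a.s., or if $X,\tilde X$ lift rays with the same origin, then $\mu_t=\tilde\mu_t$ for all $t$.
\item If $X,\tilde X$ lift rays, each calibrated by both $g$ and $\tilde g$ for the same $h$, then $(g-\tilde g)(\mu_0)=(g-\tilde g)(\tilde\mu_0)$.
\end{enumerate}
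\end{lemma}

\begin{proof}
(i) Let $Z$ follow $\tilde X$ on $[0,S]$ and then a minimal path from $\tilde X_S$ to $X_T$.
Under either hypothesis, the fair mixture of $X$ and $Z$ is a competitor for $X$ on $[0,T]$.
By \eqref{mix},
$$\A_0^T(X)\le\A_0^T(Z)-\frac12\int_0^SU(\mu_t-\tilde\mu_t)\,dt.$$
Adding the inequality with the roles exchanged gives $\int_0^SU(\mu_t-\tilde\mu_t)\,dt\le\mathcal E(S,T)$, and the claim follows.

(ii) The Lipschitz property gives
\begin{align*}
g(\mu_S)-g(\tilde\mu_T)&\le A(\law(X_S,\tilde X_T);T-S)+h(T-S),\\
\tilde g(\tilde\mu_S)-\tilde g(\mu_T)&\le A(\law(\tilde X_S,X_T);T-S)+h(T-S).
\end{align*}
Add these, and subtract the calibration identities on $[S,T]$ for $g$ along $\mu$ and for $\tilde g$ along $\tilde\mu$.
The result is
$$(g-\tilde g)(\mu_T)-(g-\tilde g)(\tilde\mu_T)\le\mathcal E(S,T).$$
As $g-\tilde g$ is constant along both rays, this gives one inequality, and the other follows by symmetry.
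\end{proof}

\subsection{Asymptotic laws of finite energy}

\begin{proposition}\label{hyperbolic}
Two minimal random paths on $[0,\infty)$ with the same asymptotic velocity $v$ are linked if $U(v)<\infty$.
\end{proposition}

\begin{proof}
Put $s=1/t$ and $Y_s=X_t/t$, and let dots now denote $d/ds$.
The kinetic term becomes the integral in $s$ of $\frac12\|\dot Y\|^2-\frac12\frac d{ds}(\|Y\|^2/s)$.
Hence, up to terms depending on one end, the action equals
$$\mathcal B(Y)=\int\Big(\frac12\|\dot Y_s\|^2+\frac{U(Y_s)}s\Big)ds\ge0.$$
For $s=e^{-\tau}$ define
$$w(\tau)=\frac{\|Y_s-v\|^2}s,\qquad H(\tau)=\int_0^\tau w.$$
By \eqref{R}, both are $O(e^{\tau/3})$.
We claim that $H(\tau)=o(\tau)$.

For small $s$, consider the following competitor on $[s,1]$.
It goes from $Y_s$ to $v$ on $[s,33s]$, stays at $v$ on $[33s,\frac12]$, and goes from $v$ to $Y_1$ on $[\frac12,1]$.
For the first and last pieces we use Lemma \ref{paths} (ii) with $Q=v$.
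The three pieces cost at most $w(\tau)/16+640\,U(v)$, $\tau U(v)$ and a constant, respectively.
On the other hand $\liminf_{s\to0}U(Y_s)\ge U(v)$ by lower semicontinuity, so the potential term of $Y$ on $[s,1]$ is at least $\tau U(v)-o(\tau)$.
Minimality yields
$$\int_s^1\|\dot Y\|^2\le\frac{w(\tau)}8+o(\tau).$$
Expanding $\int_s^1\|\dot Y_q-(Y_q-v)/(2q)\|^2dq\ge0$ and integrating by parts gives Hardy's inequality
$$\frac{H(\tau)}4\le\int_s^1\|\dot Y\|^2+\frac{w(\tau)}2.$$
Therefore $H\le\frac52H'+o(\tau)$, that is, $(e^{-2\tau/5}H)'\ge-e^{-2\tau/5}o(\tau)$.
Since $\frac25>\frac13$, we have $e^{-2\tau/5}H\to0$.
Integration from $\tau$ to infinity proves the claim.
It also holds for the function $\tilde w$ associated with $\tilde X$.

Fix $\varepsilon\in(0,1)$, and let $s'=(1+2\varepsilon)s=e^{-\tau'}$.
On $[s,s']$ join $Y_s$ to $\tilde Y_{s'}$, and $\tilde Y_s$ to $Y_{s'}$, passing through $v$ at the middle time by Lemma \ref{paths} (ii).
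Since $\mathcal B\ge0$,
$$\mathcal E(1/s',1/s)\le\frac6\varepsilon\big[w(\tau)+w(\tau')+\tilde w(\tau)+\tilde w(\tau')\big]+80\,\varepsilon\,U(v).$$
By the claim, the bracket has lower limit zero as $\tau\to\infty$.
As $\varepsilon$ is arbitrary, the paths are linked.
\end{proof}

\subsection{Zero energy}

\begin{proposition}\label{parabolic}
Let $X$ be a minimal random path on $[0,\infty)$ with asymptotic velocity $0$.
Then there is a random vector $Y_\infty$ of law $\beta$ with $\|X_t-t^{2/3}Y_\infty\|=o(\sqrt t)$.
Two such paths with the same $Y_\infty$ are linked.
\end{proposition}

\begin{proof}
Put $t=e^s$ and $Y_s=t^{-2/3}X_t$ for $s\ge0$, and let dots denote $d/ds$.
By \eqref{R}, $|Y_s|\le20+e^{-2s/3}|X_0|$.
Let $I(\lambda)=\int|y|^2d\lambda$ and
$$J(\lambda)=U(\lambda)+\tfrac19I(\lambda)-U(\beta)-\tfrac19I(\beta).$$
By Newton's theorem, $V_\beta+|y|^2/9$ is constant on the support of $\beta$ and larger outside.
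Convexity of $U$ then gives $J\ge0$.
Write $\lambda_s=\law Y_s$.
An integration by parts shows that, up to $\frac13[e^{s/3}\|Y_s\|^2]_0^\tau$ and a function of $\tau$ alone, the action on $[1,e^\tau]$ is
$$F(\tau)=\int_0^\tau e^{s/3}\Big(\frac12\|\dot Y_s\|^2+J(\lambda_s)\Big)ds.$$
Lemma \ref{pathwise} gives $F=O(e^{\tau/3})$.
We shall prove that $F$ is bounded.

(i) \emph{A monotone quantity.}
For $\tau\ge1$, compare $Y$ with the path which goes from $Y_0$ to $Y_\tau$ on $[0,1]$ and is constant on $[1,\tau]$.
By Lemma \ref{paths} (i) in the original variables, the first piece can be chosen with cost bounded independently of $\tau$.
Hence $F(\tau)\le C+3e^{\tau/3}J(\lambda_\tau)$.
The bounded function $G=e^{-\tau/3}(F-C)$ therefore satisfies, for a.e.\ $\tau\ge1$,
\begin{equation}\label{G}
\dot G+\frac G3=\frac12\|\dot Y\|^2+J(\lambda_\tau),\qquad\dot G\ge\frac12\|\dot Y\|^2.
\end{equation}
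So $G$ increases to a finite limit $G_\infty$, and $\int_0^\infty\|\dot Y\|^2<\infty$.

(ii) \emph{The limit shape.}
Along a sequence of integers $n\to\infty$, $\lambda_n$ converges in $P_2$ to a compactly supported measure $\lambda$.
Since $\int_n^{n+1}\|\dot Y\|^2\to0$, we have $\lambda_{n+s}\to\lambda$ uniformly for $s\in[0,1]$.
By \eqref{L2} and scaling, $\int_n^{n+1}\|\lambda_s\|_{L^2}^2ds$ is bounded.
Thus $\lambda\in L^2$.
By \eqref{elementary}, the contribution of a small neighbourhood of the diagonal is uniformly small in the time integrals of $U(\lambda_s)$ and $\int\varphi\cdot\nabla V_{\lambda_s}d\lambda_s$, where $\varphi\in C_c^\infty(\R^3;\R^3)$.
These integrals therefore pass to the limit.
In particular, integrating the identity in \eqref{G} over $[n,n+1]$ gives $G_\infty=3J(\lambda)$.

In the present variables Proposition \ref{equations} reads
$$\ddot Y+\tfrac13\dot Y=\nabla V_{\lambda_s}(Y)+\tfrac29Y.$$
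Multiply by $\zeta(s-n)\varphi(Y_s)$ with $\zeta\in C_c^\infty(0,1)$, integrate, and take expectations.
After an integration by parts, the left side tends to zero because $\int_n^{n+1}\|\dot Y\|^2\to0$.
Hence
\begin{equation}\label{central}
\nabla V_\lambda(y)=-\tfrac29\,y\quad\text{for $\lambda$-a.e. }y.
\end{equation}
Now $V_\lambda\in W^{2,2}_{\rm loc}$, and the gradient of a Sobolev function vanishes a.e.\ on its zero set.
Taking the divergence in \eqref{central}, we see that the density of $\lambda$ equals $1/(6\pi)$ a.e.\ where it is positive.
This is also the density of $\beta$, so Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} gives $U(\lambda)\le U(\beta)$.
Integrating \eqref{central} against $y\,d\lambda$ gives $U(\lambda)=\frac29I(\lambda)$, and the same identity holds for $\beta$.
Thus $I(\lambda)\le I(\beta)$.
Among sets of given volume, only the centred ball minimizes the second moment.
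So $\lambda=\beta$ and $G_\infty=0$.
It follows that $G\le0$, that is, $F\le C$.

(iii) \emph{Conclusion.}
Let $\epsilon(\tau)=F(\infty)-F(\tau)\to0$.
By the Cauchy-Schwarz inequality, $Y_\tau$ converges a.s.\ and in $L^2$ to some $Y_\infty$, with
$$\|Y_\tau-Y_\infty\|^2\le6e^{-\tau/3}\epsilon(\tau).$$
Its law is $\beta$, and the first assertion follows.

Reparametrize $Y|_{[\tau,\infty]}$ by $\theta=1-e^{-(s-\tau)/3}\in[0,1]$.
This gives a path from $Y_\tau$ to $Y_\infty$ along which
$$\int_0^1\Big(\frac12\|\partial_\theta Y\|^2+J\Big)d\theta\le3e^{-\tau/3}\epsilon(\tau).$$
Suppose that $\tilde X$ has the same $Y_\infty$.
Run this path on $[\tau,\tau+1]$, and run the analogous path from $\tilde Y_{\tau+2}$ to $Y_\infty$ backwards on $[\tau+1,\tau+2]$.
The weight $e^{s/3}$ is at most $e^{(\tau+2)/3}$ there, so we have joined $Y_\tau$ to $\tilde Y_{\tau+2}$ at cost $o(1)$.
The same holds with $Y$ and $\tilde Y$ exchanged.
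As the integrand of $F$ is nonnegative, $\mathcal E(e^\tau,e^{\tau+2})\le o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (ii) is contained in Proposition \ref{parabolic}.

(i) Any two rays with asymptotic law $\sigma$ have linked liftings.
If $U(\sigma)<\infty$, glue the liftings along $v$ and use Proposition \ref{hyperbolic}.
If $\sigma=\delta_0$, glue them along $Y_\infty$ and use Proposition \ref{parabolic}.
The case $\sigma=\delta_a$ reduces to this one, since replacing $X_t$ by $X_t-ta$ changes the action only by terms depending on one end.
By Lemma \ref{linked} (i), the ray from each point is unique.

Let $g$ be any function as in Lemma \ref{coray}, for instance the Busemann function of one of these rays.
It calibrates a ray with asymptotic law $\sigma$ from each point, hence it calibrates all such rays.
By Lemma \ref{linked} (ii), any two such functions differ by a constant.

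(iii) Let $b$ be the Busemann function of a ray with asymptotic law $\delta_0$.
It is $1$-Lipschitz for $d_0$ and calibrates a ray of infinite length from each point, so it solves \eqref{eik}.
Let $g$ be another solution; taking $\ell=0$ shows that it is $1$-Lipschitz.
Fix $\nu$, and choose $\lambda_n$ with $d_0(\nu,\lambda_n)\ge n$ and $g(\nu)\ge g(\lambda_n)+d_0(\nu,\lambda_n)-1/n$.
For every $\lambda$,
$$g(\lambda)-g(\nu)\le d_0(\lambda,\lambda_n)-d_0(\nu,\lambda_n)+1/n.$$
By \eqref{holder}, $W_2(\lambda_n,\delta_0)\to\infty$ and the right sides are equicontinuous in $\lambda$.
As $P_2$ is separable, a subsequence converges pointwise.
By the previous paragraph its limit is $b(\lambda)-b(\nu)$.
Interchanging $\nu$ and $\lambda$ shows that $g-b$ is constant.
\end{proof}

\section{The mean-field limit}

\begin{proof}[Proof of Theorem \ref{main4}]
The limits $a_i^N$ exist by Lemma \ref{pathwise}.
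Apply Theorem \ref{compact} with $T_n=\infty$.
Every subsequence has a further subsequence converging, in both senses required, to a minimal random path $X$ with $\law(X_0,v)=\gamma$.
By Proposition \ref{equations}, $\law(X_t,\dot X_t)$ solves \eqref{VP}.
Two such paths can be glued so that they have the same $(X_0,v)$.
They are then linked by Proposition \ref{hyperbolic}, and Lemma \ref{linked} (i) shows that $\mu_t=\law X_t$ depends only on $\gamma$.
Hence the whole sequence of spatial measures converges.
\end{proof}

Conversely, every classical solution which disperses fast enough is obtained in this way.
The hypotheses below hold for the small solutions of Bardos and Degond \cite{BD}, once their mass is normalized by a dilation of space.

\begin{corollary}\label{classical}
Let $f$ be a global classical solution of \eqref{VP} with mass one, finite second moments and spatial density $\mu_t$.
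Assume that $(1+t)^3\|\mu_t\|_{L^\infty}$ is bounded and that $\nabla^2V_{\mu_t}\ge-\kappa t^{-2}\,\mathrm{Id}$ for some $\kappa\in(0,2/9)$.
Then there are solutions of the Newtonian $N$-body problem, without collisions for $t>0$, which converge to $f$ in both senses of Theorem \ref{main4}.
\end{corollary}

\begin{proof}
Choose $\alpha>2/3$ with $\alpha(1-\alpha)=\kappa$.
For $\eta\in H^1(0,T)$ with $\eta_0=0$, expanding $\int_0^T|\dot\eta-\alpha\eta/t|^2\ge0$ gives
\begin{equation}\label{hardy}
\int_0^T\Big(|\dot\eta|^2-\frac{\kappa|\eta|^2}{t^2}\Big)dt\ge\frac{\alpha|\eta_T|^2}T.
\end{equation}
Let $X$ be the random characteristic of $f$.
After gluing, a competitor on $[0,T]$ has the form $X+\eta$ with $\eta_0=\eta_T=0$.
Convexity gives $U(\lambda)\ge U(\mu_t)+\int V_{\mu_t}\,d(\lambda-\mu_t)$.
Together with the Hessian bound and the equation $\ddot X=\nabla V_{\mu_t}(X)$, this yields
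$$\A_0^T(X+\eta)-\A_0^T(X)\ge\frac12\,\E\int_0^T\Big(|\dot\eta|^2-\frac{\kappa|\eta|^2}{t^2}\Big)dt\ge0.$$
So $X$ is minimal.
The law of its asymptotic velocity $v$ is the limit of $\mu_t^{[1/t]}$, so it has a bounded density and $U(v)<\infty$.

Approximate $\gamma=\law(X_0,v)$ by empirical measures with pairwise distinct velocities.
For any initial configuration and any such velocities, \cite[Theorem 1.1]{MV20} and its proof provide a motion with these data which minimizes the action and has no collisions for $t>0$.
Theorem \ref{main4} applies to these motions, with limit curve $\mu_t$.

It remains to identify the phase-space limits.
Let $\tilde X$ be a limit path, glued to $X$ along $(X_0,v)$, and put $\eta=\tilde X-X$.
Both paths solve Newton's equation with the same bounded force, so $\eta\cdot\ddot\eta\ge-\kappa|\eta|^2/t^2$.
Integrating by parts and using \eqref{hardy}, we get $\eta_T\cdot\dot\eta_T\ge\alpha|\eta_T|^2/T$.
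Thus $|\eta_t|/t^\alpha$ is non-decreasing.
It tends to zero by \eqref{R}, so $\tilde X=X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BD} C. Bardos and P. Degond, \emph{Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985).

\bibitem{BK} J. Bertrand and B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Hadamard spaces}, J. Topol. Anal. \textbf{4} (2012).

\bibitem{BCDC} C. Bonet, E. Cazelles, L. Drumetz and N. Courty, \emph{Busemann functions in the Wasserstein space: existence, closed-forms, and applications to slicing}, arXiv:2510.04579.

\bibitem{Brenier89} Y. Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. \textbf{2} (1989).

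\bibitem{Brenier99} Y. Brenier, \emph{Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations}, Comm. Pure Appl. Math. \textbf{52} (1999).

\bibitem{BFH} Y. Brenier, U. Frisch, M. H\'enon, G. Loeper, S. Matarrese, R. Mohayaee and A. Sobolevskii, \emph{Reconstruction of the early Universe as a convex optimization problem}, Mon. Not. R. Astron. Soc. \textbf{346} (2003).

\bibitem{DM} A. da Luz and E. Maderna, \emph{On the free time minimizers of the Newtonian $N$-body problem}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014).

\bibitem{GNT} W. Gangbo, T. Nguyen and A. Tudorascu, \emph{Euler-Poisson systems as action-minimizing paths in the Wasserstein space}, Arch. Ration. Mech. Anal. \textbf{192} (2009).

\bibitem{GT} W. Gangbo and A. Tudorascu, \emph{Weak KAM theory on the Wasserstein torus with multidimensional underlying space}, Comm. Pure Appl. Math. \textbf{67} (2014).

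\bibitem{JC} H. Jiang and X. Cui, \emph{Metric viscosity solutions and distance-like functions on the Wasserstein space}, arXiv:2311.10618.

\bibitem{Landkof} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{LP} D. Lazarovici and P. Pickl, \emph{A mean field limit for the Vlasov-Poisson system}, Arch. Ration. Mech. Anal. \textbf{225} (2017).

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LYZ} J. Liu, D. Yan and Y. Zhou, \emph{Existence of hyperbolic motions to a class of Hamiltonians and generalized $N$-body system via a geometric approach}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{Loeper} G. Loeper, \emph{The reconstruction problem for the Euler-Poisson system in cosmology}, Arch. Ration. Mech. Anal. \textbf{179} (2006).

\bibitem{Maderna} E. Maderna, \emph{On weak KAM theory for $N$-body problems}, Ergodic Theory Dynam. Systems \textbf{32} (2012).

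\bibitem{MV09} E. Maderna and A. Venturelli, \emph{Globally minimizing parabolic motions in the Newtonian $N$-body problem}, Arch. Ration. Mech. Anal. \textbf{194} (2009).

\bibitem{MV20} E. Maderna and A. Venturelli, \emph{Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem}, Ann. of Math. \textbf{192} (2020).

\bibitem{MV24} E. Maderna and A. Venturelli, \emph{Uniqueness of hyperbolic Busemann functions in the Newtonian $N$-body problem}, preprint.

\bibitem{Marchal} C. Marchal, \emph{How the method of minimization of action avoids singularities}, Celestial Mech. Dynam. Astronom. \textbf{83} (2002).

\bibitem{MS} C. Marchal and D. G. Saari, \emph{On the final evolution of the $n$-body problem}, J. Differential Equations \textbf{20} (1976).

\bibitem{PT} D. Polimeni and S. Terracini, \emph{On the existence of minimal expansive solutions to the $N$-body problem}, Invent. Math. \textbf{238} (2024).

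\bibitem{Serfaty} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. \textbf{169} (2020).

\bibitem{ZLC} G. Zhu, W.-L. Li and X. Cui, \emph{Busemann functions on the Wasserstein space}, Calc. Var. Partial Differential Equations \textbf{60} (2021); arXiv:1905.05544.

\end{thebibliography}

\end{document}
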